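# Order and Scale of Laplacian Mode Locking in Sparse Scale-Free Oscillator Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Laplacian modes of weakly coupled phase oscillators on a Barabási–Albert network lock from the top of the spectrum down, and we find the coupling at which they do so. Up to logarithmic factors, modes with large eigenvalue $\lambda$ keep their uncoupled mean square velocity until the coupling per link reaches $\lambda^{-1/2}$, and lose it as this value is crossed. The result concerns the full nonlinear dynamics at fixed mean degree. It holds for infinite-time averages and for every initial condition. The mechanism is a friction exerted on each hub by its drifting neighbors, and it requires no global coherence.

PACS numbers: 89.75.Hc, 05.45.Xt

---

How the wiring of a network selects the degrees of freedom that synchronize first is a basic question about coupled oscillators. Close to synchrony the answer lies in the Laplacian matrix, which controls stability [1], the hierarchy of relaxation times [2,3], and conditions for complete locking [4]. McGraw and Menzinger [5,6] found numerically that the Laplacian remains informative far from synchrony. In their simulations of the Kuramoto model [7], time-averaged velocities along high eigenvectors vanish at weaker coupling than those along low ones. Analytical work on partial synchrony has relied on mean-field closures [8–10], on continuum limits with diverging degrees [11,12], or on steady states of an isolated star [13,14]. We know of no derivation of the observed ordering from the equations of motion of a sparse network.

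This report gives such a derivation for the Barabási–Albert network [15] studied in [5]. Linearization would suggest that a mode locks when the coupling per link is of order $1/\lambda$. We show that the correct scale is $\lambda^{-1/2}$. This scale has two precedents. The largest-eigenvalue criterion of [9] produces it if applied formally to a star, and it governs the survival of the contact process near a hub [16]. Neither gives a bound on oscillator velocities.

We begin with the model and the results. We then estimate the power that a single hub loses to its neighbors, and finally pass from nodes to modes.

The equations of motion, with attractive coupling, are
$$\dot\phi_i=\omega_i+f_i,\qquad f_i=K\sum_j a_{ij}\sin(\phi_j-\phi_i).\tag{1}$$
Here $\mathcal A=(a_{ij})$ is the adjacency matrix of a finite simple graph, and $K$ is the quantity $\beta/\langle k\rangle$ of [5]. The $\omega_i$ are independent, with variance $\sigma^2$. Their density $g$ is bounded, even, nonincreasing in $|\omega|$ and supported in $[-1,1]$, which includes the uniform law used in [5]. Let $k_i$ be the degrees, $\mathcal D=\operatorname{diag}(k_i)$, and $\mathcal L=\mathcal D-\mathcal A$. The eigenvalues of $\mathcal L$ are $\lambda^\alpha$, with orthonormal eigenvectors $v^\alpha$. For any vector $F$ write $F^\alpha=\sum_iF_iv_i^\alpha$.

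Time averages need not converge, but every limit point of them is an average $\langle\cdot\rangle$ over an invariant probability measure of (1). We write $\mathbb E^*$ for the expectation of the supremum over all invariant measures. A bound on $\mathbb E^*$ thus covers all initial conditions, even those chosen with knowledge of the frequencies. Define
$$\Omega_i=\langle\dot\phi_i\rangle,\qquad \tilde\Omega_i=\langle S(\phi_i(t+1)-\phi_i(t))\rangle,\tag{2}$$
where $S$ is continuous, $2\pi$-periodic, equal to the identity on $[-2,2]$, and linear on $[2,2\pi-2]$. The $\Omega^\alpha$ are the normal velocities of [5]. The sampled velocity $\tilde\Omega_i$ ignores full turns completed between observations one time unit apart.

In the Barabási–Albert network, a complete graph on $m\ge2$ nodes is grown to $N$ nodes by attaching each new node preferentially to $m$ distinct older ones. Let $\mathcal N(\Lambda)$ be the number of eigenvalues at least $\Lambda$, and set
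$$V_\Lambda[F]=\limsup_{N\to\infty}\frac{\mathbb E^*\sum_{\lambda^\alpha\ge\Lambda}(F^\alpha)^2}{\mathbb E\,\mathcal N(\Lambda)},\tag{3}$$
averaging over both graph and frequencies. Since $\mathbb E\mathcal N(\Lambda)$ is of order $N\Lambda^{-2}$, most of these modes have eigenvalues comparable to $\Lambda$. Without coupling, $V_\Lambda[\Omega]=V_\Lambda[\omega]=\sigma^2$.

Throughout, $K$ is below a small constant and $c=1/576$. Constants depend only on $g$ and $m$. The symbol $\lesssim$ allows a constant times a fixed power of $\log(1/K)$, or of $\log(\Lambda/K)$ in statements involving $\Lambda$.

**Theorem 1.** *On the Barabási–Albert network, for every $\Lambda\ge1$,*
$$V_\Lambda[\Omega-\omega]\lesssim K\sqrt\Lambda+K^2\Lambda .\tag{4}$$
*If $K^2\Lambda\ge4$, then*
$$V_\Lambda[\Omega]\lesssim \frac1{K^2\Lambda}+K^{2+c}\Lambda,\qquad V_\Lambda[\tilde\Omega]\lesssim\frac1{K^2\Lambda}+K^c.\tag{5}$$

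Consequently there is a constant $C$ such that, as $\Lambda\to\infty$,
$$V_\Lambda[\Omega]\to\begin{cases}\sigma^2&\text{if }K\sqrt\Lambda\le(\log\Lambda)^{-C},\\ 0&\text{if }(\log\Lambda)^C\le K\sqrt\Lambda\le\Lambda^{c/5}.\end{cases}\tag{6}$$
The sampled velocities continue to vanish all the way up to $K=(\log\Lambda)^{-C}$.

The theorem rests on a statement about one node $o$, of degree $k\ge1$, in an arbitrary finite graph. Put
$$x=K^2k,\qquad Q=k^2/K,\qquad \hat k_i=\min(k_i,Q),\qquad B=\frac1k\sum_i\hat k_i.\tag{7}$$
The sum runs over nodes at distance $1$, $2$ or $3$ from $o$ that are reached by a shortest path whose interior nodes have degree at most $Q$. Thus $B\ge1$ measures the branching near $o$.

**Theorem 2.** *If the ball of radius three about $o$ is a tree, then*
$$\mathbb E^*(\Omega_o-\omega_o)^2\lesssim B(\sqrt x+x).\tag{8}$$
*If also $x\ge1$, then*
$$\mathbb E^*\Omega_o^2\lesssim x^{-1}+BxK^c,\qquad \mathbb E^*\tilde\Omega_o^2\lesssim x^{-1}+BK^c.\tag{9}$$

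Nothing is assumed about the size, structure or state of the rest of the network.

To prepare the proof, fix an invariant measure. Write $\|y\|^2=\langle|y|^2\rangle$, $z_i=e^{i\phi_i}$ and $z=z_o$. The power spectrum $\mu_y$ of an observable is defined by $\langle y(t+s)\bar y(t)\rangle=\int e^{i\nu s}\mu_y(d\nu)$. In particular,
$$\int(\nu-\omega_i)^2d\mu_{z_i}=\|f_i\|^2\le K^2k_i^2 .$$
Time derivatives average to zero. Applying this to $z_i\bar z_j$ and to its square gives
$$|\langle z_i\bar z_j\rangle|,\ |\langle z_i^2\bar z_j^2\rangle|\le c_{ij}:=\min\Big(1,\frac{K(k_i+k_j)}{|\omega_i-\omega_j|}\Big).\tag{10}$$
Here $c_{ii}=1$, and $\mathbb E[c_{ij}\mid\omega_j]\lesssim K(\hat k_i+\hat k_j)$ for $i\ne j$.

We also use a standard consequence of exponential moments. If each of $n$ sums has mean at most $M$ and consists of independent terms in $[0,b]$, then
$$\mathbb E(\text{largest sum})\le 2M+b\log n.\tag{11}$$

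For a neighbor $j$ of $o$, define the mean torque and power
$$\tau_j=K\langle\sin(\phi_o-\phi_j)\rangle,\qquad P_j=K\langle\dot\phi_j\sin(\phi_o-\phi_j)\rangle .$$
One may replace $\dot\phi_j$ by $\dot\phi_o$ in $P_j$, because the difference is a time derivative. Multiplying the equation for $\phi_o$ by $\dot\phi_o$ therefore gives the balance
$$\|\dot\phi_o\|^2+\sum_{j\sim o}P_j=\omega_o\Omega_o .\tag{12}$$

Let $J$ be the set of neighbors with $k_j\le Q$. The number $n_*$ of other neighbors is at most $\min(k,Bk/Q)$, so $n_*^2\le BK$. The *branch* of $j$ consists of $j$ and the nodes of the ball reached through it. Different branches have independent frequencies. The index $l$ runs over the neighbors of $j$ other than $o$.

Our first estimate controls any set of neighbors, however strongly they resonate.

**Lemma 1.** *For $j\in J$, let $E_j$ be an event determined by the frequencies in its branch, with $\mathbb P(E_j\mid\omega_j)\le p_j\le1$. Suppose $\sum p_j\lesssim Bkp$, where $K\le p\le1$. Then for every $A_0\ge1$,*
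$$\mathbb E^*\sum_{j\in J}1_{E_j}\big(|\tau_j|+K\|f_j\|\big)\lesssim A_0^{-1}+Bx\,(pA_0+p^{1/4}).\tag{13}$$

*Proof.* Say that an observable $y$ of modulus one has width $\gamma$ if $\|y(t+s)-e^{i\omega_js}y(t)\|^2\le\gamma s$ for all $s>0$. Averaging this over $0<s<2/\delta$ gives
$$\mu_y\{|\nu-\omega_j|\ge\delta\}\le\gamma/\delta .\tag{14}$$
Let $\gamma_j$ be the least width of $z_j$, and put $y_s(t)=e^{i\omega_js}z_j(t-s)$. By (1) and stationarity,
$$\frac{d}{ds}\|z_j-y_s\|^2=2\langle f_j\operatorname{Im}(z_j\bar y_s)\rangle .$$
Expanding the product pairs the field $z+\sum_lz_l$ with $y_s$ and with $z_j^2\bar y_s$. Both have width $9\gamma_j$, by the triangle inequality. Hence
$$\gamma_j\le2K\sup_y\Big|\Big\langle\bar y\Big(z+\sum_lz_l\Big)\Big\rangle\Big|,\tag{15}$$
where the supremum is over $y$ of width $9\gamma_j$.

Set $b=\sqrt p$, $\delta_l=|\omega_l-\omega_j|$, $e_l=\min(1,Kk_l/\delta_l)$ and $Y_j=\sum_{l,l'}c_{ll'}$. Define
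$$A_j=A_0+\sqrt{Y_j/b}+\sum_{\delta_l<2b}\delta_l^{-1/2}+\Big(\sum_l e_l/K\Big)^{1/2},$$
$$W_j(\nu)=1+\frac1{K^2A_j^2+|\nu-\omega_j|},\qquad M_j=\int W_j\,d\mu_z,\qquad \gamma=\max(\gamma_j,K^2A_j^2).$$
For $y$ as in (15), Cauchy–Schwarz and (14) give
$$|\langle z\bar y\rangle|^2\le M_j\int W_j^{-1}d\mu_y\lesssim\gamma M_j.\tag{16}$$

To pair $y$ with $\sum_lz_l$, split its spectrum at distance $b$ from $\omega_j$. The outer part contributes $O(\sqrt{\gamma Y_j/b})$, by (10) and (14). For the inner part, split the spectrum of each $z_l$ at distance $\delta_l/2$ from $\omega_l$. The outer part of $z_l$ has norm at most $2e_l$. Its inner part contributes nothing if $\delta_l\ge2b$, and $O(\sqrt{\gamma/\delta_l})$ otherwise. The total is $O(\sqrt\gamma A_j)$.

Thus (15) gives $\sqrt\gamma\lesssim K(\sqrt{M_j}+A_j)$. Using (16) with $y=z_j$, together with $\|f_j\|\le K(1+\sqrt{Y_j})$, we obtain
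$$|\tau_j|+K\|f_j\|\lesssim K^2A_jM_j .$$
The sum in (13) is therefore $\lesssim\sup_\nu\sum_j1_{E_j}K^2A_jW_j(\nu)$, which no longer involves the invariant measure.

Put $\Delta_j=k_j+\sum_l\hat k_l$, so that $\sum_J\Delta_j\le Bk$. Given $\omega_j$, the means of $Y_j$, $\sum_le_l/K$ and $\sum_{\delta_l<2b}\delta_l^{-1/2}$ are respectively $\lesssim\Delta_j+K\Delta_j^2$, $\lesssim\Delta_j$ and $\lesssim\Delta_j\sqrt b$. By Cauchy–Schwarz,
$$\mathbb E[1_{E_j}A_j\mid\omega_j]\lesssim p_jA_0+\sqrt{p_j\Delta_j/b}+\Delta_j\big(\sqrt{K/b}+\sqrt b\big).$$
The right sides sum to $\lesssim Bk(pA_0+p^{1/4})$. This handles the constant term of $W_j$, and also the mean of the other term at each fixed $\nu$. For that term the summands are independent and at most $1/A_0$. Up to a factor two, $\nu$ may be restricted to a grid of spacing $K^2$ in $[-1,1]$. Now apply (11). ∎

This already proves (8). By (12), $\|f_o\|^2=-\sum_j(P_j-\omega_o\tau_j)$. Each summand is bounded in modulus both by $2|\tau_j|+K\|f_j\|$ and by $K\|f_o\|$. Using the second bound outside $J$,
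$$(\Omega_o-\omega_o)^2\le\|f_o\|^2\le K^2n_*^2+4\sum_J\big(|\tau_j|+K\|f_j\|\big).$$
Apply Lemma 1 with every $E_j$ certain, $p=1$ and $A_0=1+x^{-1/2}$.

For (9) we need the sign of $\sum P_j$. Linear response cannot supply it, since over infinite times some neighbors are captured by the hub. We use instead an exact description of an oscillator driven by the signal $z(t)$. For $\zeta=\omega+i\eta$ with $\eta>0$, consider
$$\dot w=i\zeta w+\tfrac K2(z-\bar zw^2).\tag{17}$$
This is the Riccati equation familiar from the Ott–Antonsen reduction [17]. It implies
$$\frac{d}{dt}|w|^2=-2\eta|w|^2+K(1-|w|^2)\operatorname{Re}(\bar zw).\tag{18}$$
The unit-time flow thus maps the closed unit disc into a fixed smaller disc, and uniformly contracts the hyperbolic metric. Starting from $w=0$ in the infinite past defines a continuous observable $w(t;\zeta)$, analytic in $\zeta$. Set
$$n=\frac{|w|^2}{1-|w|^2},\qquad U(\zeta)=iK\langle\bar zw\rangle=u+i\Gamma .$$
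Note that $|U|\le K$. The function $\zeta+U$ is the complex rotation number of Johnson and Moser [18], in its Dirac form [19]. We derive the properties we need.

**Lemma 2.** *(i) One has $\Gamma=2\eta\langle n\rangle$ and $|\nabla_\zeta\log(2n+1)|\le1/\eta$. In particular, $\eta(2n+1)$ is nondecreasing in $\eta$, and $\partial_\eta\Gamma\ge-1$.*

*(ii) There is a probability measure $\rho$ such that*
$$U(\zeta)=\frac{K^2}2\int\frac{\rho(ds)}{s-\zeta},\tag{19}$$
$$\int s\,d\rho=\Omega_o,\qquad\int s^2d\rho\le\|\dot\phi_o\|^2+K^2,\qquad\Big|\int\frac{d\rho-d\mu_z}{1+s^2}\Big|\le K^2 .$$

*(iii) Suppose $\dot\psi=\omega'+K\sin(\phi_o-\psi)+r$, where $e^{i\psi}$ and $r$ are continuous observables. Then for $\epsilon>0$ and $\zeta=\omega'\mp\epsilon+i\eta$,*
$$\pm\big[K\langle\sin(\phi_o-\psi)\rangle-u(\zeta)\big]\ge-\frac\eta\epsilon\Gamma(\zeta)-\epsilon-\eta-2\langle|r|(2n+1)\rangle .\tag{20}$$

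*Proof.* For (i), divide (18) by $1-|w|^2$ and average. The gradient bound follows from the Schwarz–Pick inequality $|\partial_\zeta w|\le(1-|w|^2)/2\eta$.

For (ii), take $\zeta=i\eta$. Then
$$w(t)=\frac K2\int_0^\infty e^{-\eta s}(z-\bar zw^2)(t-s)\,ds ,$$
so $|w|\le K/\eta$ and
$$\Big|\frac{2U(i\eta)}{iK^2}-\int\frac{\mu_z(ds)}{\eta+is}\Big|\le\frac{K^2}{\eta^3}.$$
Since $\operatorname{Im}U\ge0$, the Herglotz representation theorem gives (19). The last display then reads $|\int(d\rho-d\mu_z)/(\eta+is)|\le K^2/\eta^3$. Its real and imaginary parts give the second and first moments as $\eta\to\infty$. Its real part at $\eta=1$ gives the remaining claim.

For (iii), put $y=\bar we^{i\psi}$ and $Y=y/(1-y)$. Differentiation gives
$$\frac d{dt}\log(1-y)=(\eta\mp i\epsilon-ir)Y-\frac K2\big(\bar ze^{i\psi}+z\bar w\big).$$
The logarithm is bounded. Averaging the imaginary part shows that the bracket in (20) equals $-2\langle\operatorname{Im}[(\eta\mp i\epsilon-ir)Y]\rangle$. Moreover $|Y-n|=\sqrt{n(n+1)}\le n+\frac12$. The left side of (20) is therefore at least
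$$2\epsilon\langle n\rangle-\sqrt{\epsilon^2+\eta^2}\,(2\langle n\rangle+1)-2\langle|r|(2n+1)\rangle ,$$
and (20) follows from (i). ∎

We measure the motion of the hub by
$$\Theta=\int\min(s^2,1)\,\rho(ds).$$
For the rest of the proof of Theorem 2, assume $x\ge1$ and fix
$$D=K^{-1/144},\quad\epsilon=K^2/D,\quad\eta=K^2/D^2,\quad T=K^{-1/2},\quad h=K^{11/6}.$$

Write $\theta_l=\phi_l-\phi_j$. Consider the nonzero integer combinations $q\cdot\phi$ of the form $\theta_l$ or $\theta_l\pm\theta_e$, where $\theta_e$ is the phase difference across a link at $j$ or $l$ other than $oj$. Call $j$ *good* if every node of its branch has degree at most $D$ and $|q\cdot\omega|\ge D^{-3}$ for all these combinations.

At most $Bk/D$ branches fail the degree condition, as one sees by taking in each the offending node closest to $o$. Every other branch has $O(D^2)$ combinations, each involving a frequency other than $\omega_j$. Hence
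$$\mathbb P(j\text{ is not good}\mid\omega_j)\le p_j,\qquad\sum_{j\sim o}p_j=O(Bk/D).\tag{21}$$
The next lemma says that the good neighbors act as a brake.

**Lemma 3.** *There are nonnegative functions $Z,R$ of the frequencies, with $\mathbb EZ^2\lesssim1$ and $\mathbb ER\lesssim Bx/D$, such that for every invariant measure*
$$\sum_{j\ \rm good}P_j\ge\frac{x\Theta}{20}-Z-R .$$

*Proof.* We first remove the influence of the nodes $l$ on a good neighbor $j$. Put
$$\xi_1=-K\sum_l\frac{\cos\theta_l}{\omega_l-\omega_j},\qquad \Phi=-K\xi_1\cos(\phi_o-\phi_j)-K\sum_l\frac{(f_l-f_j)\sin\theta_l}{\omega_l-\omega_j},$$
$$\xi_2(t)=-\frac1T\int_0^T(T-s)\Phi(t+s)\,ds,\qquad \psi_j=\phi_j-\xi_1-\xi_2 .$$
The coefficients of the trigonometric polynomial $\Phi$ have total modulus $O(K^2D^5)$, and its constant term is $m_j=K^2\sum_l(\omega_l-\omega_j)^{-1}$. Also $|\xi_1|\le KD^4$ and $\xi_2=O(K^{3/2}D^5)$. Differentiating and expanding the sine,
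$$\dot\psi_j=\omega_j+K\sin(\phi_o-\psi_j)+\frac1T\int_0^T\Phi(t+s)\,ds+O(K^{5/2}D^8).$$

Up to conjugation, the nonconstant monomials of $\Phi$ are among the $e^{iq\cdot\phi}$ above, $z\bar z_l$ and $z\bar z_j^2z_l$. Over a time $T$, each phase in the branch advances at its natural frequency up to an error $KDT$. Define
$$a(t,\nu)=\Big|\frac1T\int_0^Tz(t+s)e^{-i\nu s}ds\Big|,\qquad \alpha_j(t)=K^{1/2}+\max_l\big[a(t,\omega_l)+a(t,2\omega_j-\omega_l)\big],$$
with an empty maximum read as zero. Each nonconstant monomial then has window average $O(D^3\alpha_j)$. Consequently
$$\dot\psi_j=\omega_j+m_j+K\sin(\phi_o-\psi_j)+r_j,\qquad r_j=O(K^2D^8\alpha_j).$$
The same monomials and remainders appear when (1) is substituted in $P_j$ and $\phi_j$ is replaced by $\psi_j$ in $\tau_j$. Thus
$$P_j=\omega_jK\langle\sin(\phi_o-\psi_j)\rangle+\frac{K^2}2\big(1-\operatorname{Re}\langle z^2\bar z_j^2\rangle\big)+O(K^2D^8\langle\alpha_j\rangle).$$

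Apply (20) at $\zeta_j=\omega_j+m_j-\epsilon\operatorname{sgn}\omega_j+i\eta$, and write $n_j=n(t;\zeta_j)$. Since $\omega_ju(\zeta_j)\ge\operatorname{Re}[\zeta_jU(\zeta_j)]-O(K^3D^4)$, we get
$$\begin{aligned}P_j\ge{}&\frac{K^2}2+\operatorname{Re}[\zeta_jU(\zeta_j)]-\frac{\Gamma(\zeta_j)}D\\&-\frac{K^2}2\operatorname{Re}\langle z^2\bar z_j^2\rangle-O\big(K^2/D+K^2D^8\langle\alpha_j(2n_j+1)\rangle\big).\end{aligned}\tag{22}$$

Next we show that the second line of (22), summed over good $j$, has modulus with $\mathbb E^*\lesssim x/D$. For its first term, (10) gives $\mathbb E^*\|\sum z_j^2\|^2\lesssim k+k^2KD$, which suffices.

For the last term, partition the frequency axis into intervals of length $1/T$. By Plancherel's theorem, $\int a^2d\nu=2\pi/T$ and $\int(\partial_\nu a)^2d\nu\le2\pi T$. The maximum of $a^2$ on one interval is at most the integral of $Ta^2+2a|\partial_\nu a|$ over it, so these maxima sum to at most $6\pi$. For any set $G$ of good neighbors, any signal $z$ and any time, it follows that
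$$\sum_{j\in G}\alpha_j\le\alpha(G):=|G|K^{1/2}+C\sqrt{|G|\,N(G)} .$$
Here $N(G)$ is the largest number of the values $\omega_l$ and $2\omega_j-\omega_l$, for $j\in G$, that lie in one interval.

Now let $G$ be the set of all good neighbors. Divide it into sets $G_I$ according to the cell $I$ of length $h$ that contains $\omega_j$. By (11), and since $kh\ge K^{-1/6}$,
$$\mathbb EN(G)\lesssim kDK^{1/2},\quad\mathbb E\max_I|G_I|\lesssim kh,\quad\mathbb E\max_IN(G_I)\lesssim D(1+khK^{1/2}).$$
Hence $\mathbb E\alpha(G)\lesssim k\sqrt DK^{1/4}$ and $\mathbb E\max_I\alpha(G_I)\lesssim kh\sqrt DK^{1/12}$.

For $j\in G_I$ we have $|\operatorname{Re}\zeta_j-\omega_j|\le h$, so Lemma 2(i) gives
$$\eta(2n_j+1)\le C\int_I\big(2n(t;\omega+ih)+1\big)d\omega .$$
Also $\int_{\mathbb R}\langle n(t;\omega+ih)\rangle d\omega=\pi K^2/4h$ by (19). Therefore
$$\mathbb E^*\sum_{G}\langle\alpha_j(2n_j+1)\rangle\lesssim\frac1\eta\,\mathbb E\Big[h\,\alpha(G)+\frac{K^2}h\max_I\alpha(G_I)\Big]\lesssim kD^{5/2}K^{1/12}.$$
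As $K^{1/12}=D^{-12}$, multiplying by $K^2D^8$ gives the required bound.

It remains to sum the first line of (22). The function $U$ depends on all the frequencies, so we need estimates that hold simultaneously for all functions allowed by Lemma 2. We first evaluate the sum against the mean distribution of the points $\zeta_j$, and then bound the fluctuation uniformly.

Fix the other frequencies in a branch. The good values of $\omega_j$, cut at zero, form $O(D^2)$ intervals. On each, the map $\omega_j\mapsto\operatorname{Re}\zeta_j$ has displacement $O(K^2D^4)$ and derivative $1+O(K^2D^7)$. Since $g$ has bounded variation, the laws of $\omega_j$ and $\operatorname{Re}\zeta_j$ on the good event differ by $O(K^2D^7)$ in total variation. We also have (21), $|U|\le K$, and $\int_{-1}^1|U(\omega+i\eta)|d\omega\lesssim K^2$. The mean distribution may therefore be replaced by $kg(\omega)d\omega$, at a cost $\lesssim Bx/D$.

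For this distribution, (19) gives $k\int g\Gamma\,d\omega=O(x)$ and
$$k\int g\Big(\frac{K^2}2+\operatorname{Re}[\zeta U]\Big)d\omega=\frac x2\int\rho(ds)\;s\int\frac{g(\omega)(s-\omega)}{(s-\omega)^2+\eta^2}\,d\omega\ \ge\ \frac{x\Theta}{10}.\tag{23}$$
Indeed, $g$ is a mixture of uniform densities on intervals $[-b,b]$ with $b\le1$. For each of these, the integrand against $\rho$ is
$$\frac{|s|}{4b}\log\frac{(|s|+b)^2+\eta^2}{(|s|-b)^2+\eta^2}\ge\frac{s^2}{(|s|+1)^2+1}\ge\frac{\min(s^2,1)}5 ,$$
where we used $\log y\ge1-1/y$.

For the fluctuation, let $S_0(t)$ and $S_1(t)$ be the centered versions of $\sum_Ge^{it\operatorname{Re}\zeta_j}$ and $\sum_G(\zeta_j+i)e^{it\operatorname{Re}\zeta_j}$. Their fourth moments are $O(k^2)$, by independence of the branches. Hence
$$Z_0=\frac1k\int_0^\infty\big(|S_0|^2+|S_1|^2\big)\frac{e^{-\eta t}}{1+t}\,dt\quad\text{satisfies}\quad\mathbb EZ_0^2\lesssim1 .$$
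Let $F=\chi U$, where $\chi=1$ for the sum of $\Gamma(\zeta_j)$ and $\chi=\zeta/(\zeta+i)$ for the sum of $\zeta_jU(\zeta_j)$. By (19), $F(\zeta)=\int_0^\infty\hat F(t)e^{i\zeta t}dt$ with $|\hat F|\le K^2$. Cauchy–Schwarz and Plancherel's theorem bound the squared fluctuation by
$$kZ_0\int_0^\infty(1+t)|\hat F|^2e^{-\eta t}dt\le CkZ_0\Big(K^4+\iint|F'|^2\Big),\tag{24}$$
where double integrals are over $\operatorname{Im}\zeta>\eta/2$.

We estimate this Dirichlet integral by a weighted form of an argument used for periodic spectral problems [20]. The function $\Gamma$ is positive and harmonic, and its vertical derivative is at least $-1$. Integrating $\nabla(|\chi|^2\Gamma)\cdot\nabla\Gamma$ by parts, as the decay in (19) permits, gives
$$\iint|\chi U'|^2\le2\int_{\operatorname{Im}\zeta=\eta/2}|\chi|^2\Gamma\,d\omega+4\iint|\chi'|^2\Gamma^2 .$$
For $\chi=1$ this is $O(K^2)$. For the other choice,
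$$|\chi|^2\le2\min(s^2,1)+2\min(|\zeta-s|^2,1)$$
for every real $s$, so the line integral is $O(K^2(\Theta+\eta))$. Furthermore $\iint|\chi'U|^2\lesssim K^4$, because at height $y$ we have $\int|U|^2d\omega\le K^4/y$ and $|\chi'|\le(1+y)^{-2}$.

The two fluctuations are thus $\lesssim\sqrt{xZ_0}$ and $\lesssim\sqrt{xZ_0(\Theta+K^2)}$. The first enters (22) divided by $D$. By the arithmetic–geometric mean inequality, their combined contribution is at most $x\Theta/20+x/D+Z$, with $Z\lesssim Z_0$. Together with (23), this proves the lemma. ∎

We can now finish Theorem 2. For the neighbors in $J$ that are not good, use $|P_j|\le|\tau_j|+K\|f_j\|$ and Lemma 1 with $p=1/D$ and $A_0=\sqrt D$. They contribute $\mathbb E^*\lesssim BxD^{-1/4}=BxK^c$. The neighbors outside $J$ contribute at most $Kn_*\|\dot\phi_o\|\le\|\dot\phi_o\|^2/4+BK^3$. The balance (12) and Lemma 3 then give
$$\|\dot\phi_o\|^2+x\Theta\le C(1+Z+R'),\qquad\mathbb ER'\lesssim BxK^c,\tag{25}$$
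where $R'$ depends only on the frequencies.

Splitting $\Omega_o=\int s\,d\rho$ at $|s|=1$ gives $\Omega_o^2\le C\Theta(1+\|\dot\phi_o\|^2)$. If $R'\le1+Z$, this is at most $C(1+Z)^2/x$. Otherwise $\Omega_o^2\le\|\dot\phi_o\|^2\le CR'$. Taking expectations proves the first bound in (9). The second follows from (25) and
$$\tilde\Omega_o^2\le C\|z(t+1)-z(t)\|^2\le C\int\frac{s^2}{1+s^2}\,d\mu_z\le C(\Theta+K^2).\qquad∎$$

We turn to Theorem 1. Berger, Borgs, Chayes and Saberi [21, Theorem 2.2] proved that any ball of fixed radius about a uniformly chosen node of the Barabási–Albert network converges in law to the corresponding ball of the following tree. The root has a position in $[0,1]$ with density $2y$. A node at position $y$ has older children placed independently and uniformly on $[0,y]$. It also has younger children forming a Poisson process of intensity $\kappa/y$ on $[y,1]$, where $\kappa$ is an independent gamma variable of unit scale. The number of older children and the shape parameter of $\kappa$ are $(m,m)$ for the root, $(m,m+1)$ for an older child, and $(m-1,m)$ for a younger child.

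The root has degree $k\ge m$ with probability $2m(m+1)/[k(k+1)(k+2)]$, and we claim that
$$\mathbb E[B\mid k]=O(\log^3Q).\tag{26}$$
Given $k$, the root position has law $\mathrm{Beta}(m+2,k-m+1)$. Its children therefore have mean density at most $2(k+2)$ on $[0,1]$. For any other node at position $y$, the mean of $\hat k$ is $O(\min(1/y,Q))$. So is the mean density of its children on the event that its degree is at most $Q$. For the latter we use $\mathbb P(\mathrm{Poisson}(M)\le Q)\le(Q+1)/M$ and $\mathbb E\kappa^{-1}<\infty$. Each integration over $y$ costs $O(\log Q)$, which proves (26).

At fixed $k$ and $K$, both $B$ and $\Omega_o$ are bounded, so Theorem 2 passes to the local limit. We must check that nodes whose degrees grow with $N$ are negligible. Summing (12) over all nodes gives $\sum\|\dot\phi_i\|^2=\sum\omega_i\Omega_i$, and hence $\sum\|\dot\phi_i\|^2\le N$. Now sum (12) only over nodes with $k_i>M$, expressing the power on each link through the velocity of its younger end. Every node is the younger end of at most $m$ links, so
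$$\sum_{k_i>M}\Omega_i^2\le n_M+2K\sqrt{2mNn_M},\qquad n_M=\sum_{k_i>M}k_i .$$
The mean degree is at most $2m$, and the limiting degree law has mean $2m$. Thus $\limsup_N\mathbb En_M/N\to0$ as $M\to\infty$, as required. The estimates below are understood in the limit $N\to\infty$.

Coloring the nodes in order of arrival uses at most $m+1$ colors. An independent set of nodes of degree at least $\Lambda$ gives a diagonal principal submatrix of $\mathcal L$ with entries at least $\Lambda$. By the min–max principle, $\mathbb E\mathcal N(\Lambda)\ge N/(C\Lambda^2)$. A matching upper bound follows from $\mathcal L\le2\mathcal D$.

Let $\Pi$ project onto the eigenvalues at least $\Lambda$. Let $W$ be the set of nodes of degree at most $\Lambda/4$, and $H$ its complement. Then $\mathcal L_{WW}\le\Lambda/2$. Applying $2y_iy_j\le y_i^2/2+2y_j^2$ on each link, with $j$ the younger end, shows that $\mathcal D\le2\mathcal L+4m$. For $y$ supported on $W$ we have $\Pi y=\mathcal L^{-1}\Pi(\mathcal L_{WW}y-\mathcal A_{HW}y)$. In Euclidean norm, therefore,
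$$|\Pi y|\le\frac1\Lambda|\Pi\mathcal L_{WW}y|+\frac C{\sqrt\Lambda}\Big[\sum_{i\in H}\frac1{k_i}\Big(\sum_{j\sim i}y_j\Big)^2\Big]^{1/2}.\tag{27}$$
Separating the older and younger neighbors of $i$ bounds the bracket by $4m|y|^2$. Taking the supremum over unit vectors $y$, and absorbing the first term, gives
$$|\Pi y|^2\le C|y|^2/\Lambda\qquad\text{for }y\text{ supported on }W.\tag{28}$$

For a node of degree $k$, (10) gives the two bounds
$$\mathbb E^*(\Omega_o-\omega_o)^2\le K^2k\sum_{j\sim o}\mathbb Ec_{oj}\lesssim BK^3k^3,$$
$$\mathbb E^*(\Omega_o-\omega_o)^2\le K^2\sum_{j,j'\sim o}\mathbb Ec_{jj'}\lesssim K^2k+BK^3k^2 .$$
Use the first for $k\le K^{-1/2}$ and the second for larger $k$. Summing against the degree law, with (26), gives $\mathbb E^*|(\Omega-\omega)1_W|^2\lesssim NK^{5/2}$. By (28),
$$V_\Lambda[(\Omega-\omega)1_W]\lesssim K^{5/2}\Lambda,\qquad V_\Lambda[\omega1_W]=O(1/\Lambda).\tag{29}$$
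The second bound holds because the frequency average of $|\Pi(\omega1_W)|^2$ is $\sigma^2\operatorname{tr}(\Pi1_W\Pi)\le C\mathcal N(\Lambda)/\Lambda$.

On $H$ we simply use $|\Pi y|\le|y|$. Summing (8) and (9) against the degree law gives the right sides of (4) and (5) for the vectors restricted to $H$. With (29), this proves (4) and the first bound in (5).

For the sampled velocities, put $y=(\tilde\Omega-\omega)1_W$. Since $\tilde\Omega_j=\Omega_j$ when $Kk_j\le1$, we have $|y_j|\le3\min(1,Kk_j)$. Writing $B_i$ for the value of $B$ at node $i$, (27) and (28) give
$$|\Pi y|^2\le\frac C{\Lambda^3}\sum_{i\in W}k_i^2+\frac C\Lambda\sum_{i\in H}k_i\min(1,KB_i).$$
Hence $V_\Lambda[y]\lesssim1/\Lambda+K$, which completes the proof of Theorem 1. ∎

The ordering seen in [5] thus has a local explanation at the top of the spectrum. By (23), each neighbor of a moving hub drains power of order $K^2$ from it. The total overcomes the hub's own drive when $K^2k$ exceeds a threshold of order one, up to logarithms. By (28), the high modes are carried by the hubs and inherit this threshold. Theorem 2 does not use preferential attachment. It applies equally to tree-like networks with degree exponent above three and moderate $B$, where degree-based mean-field theory [8] predicts no entrainment at weak coupling.

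Three limits of the result should be kept in view. It is asymptotic: locking means that the mean square velocity tends to zero, and the unoptimized constants give no quantitative prediction for the $1000$-node networks of [5]. Beyond the window in (6), we control the sampled velocities but have not excluded rapid full turns of a hub. Finally, strongly clustered networks are not covered. The tree hypothesis matters here, since a clique of $k$ oscillators started in phase locks already at $K$ of order $1/k$. The gap between $1/k$ and $1/\sqrt k$ suggests, without proving, why clustering was found to advance the locking of the high modes.
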